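\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bL}{\bm\Lambda}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Covariate-Adaptive Randomization with\\[4pt]
Bounded Imbalance and Minimal Variances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A covariate-adaptive randomization (CAR) procedure should keep the imbalance of
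the specified covariate features bounded, without shifting the imbalance of any
other covariate or inflating its variance. Zhang (2026) removed the shift and
the inflation, at the price of a polynomially growing imbalance and at least
four moments. Tao and Zhang (2026b) obtained all three properties for the
margins of discrete covariates. We obtain them for every square integrable
feature map and every allocation ratio, with the closed-form variance found by
Zhang. The second moment is necessary for a bounded mean imbalance. One version
of the procedure also attains, for all covariates at once, the smallest
asymptotic variance that a CAR procedure without shift can have. We determine
the best possible order of every moment of the imbalance when the allocation
probabilities must stay within a given distance of the target. We also find the
moment threshold for Zhang's original procedure.
\end{abstract}

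\section{Introduction}

In a clinical trial, units arrive one at a time. A covariate-adaptive
randomization (CAR) procedure uses their covariates $\bm X_i$ to choose
assignments $T_i\in\{0,1\}$ in a target ratio $\rho:(1-\rho)$. In the framework
of \citet{Ma2024}, which includes the marginal procedure of \citet{PS}, the aim
is to keep $\bL_n=\sum_{i=1}^n(T_i-\rho)\bphi(\bm X_i)$ small for a specified
feature map $\bphi$. Biased coin rules can achieve $\bL_n=O_P(1)$, but they may
harm the imbalance $D_n(Z)=\sum_{i=1}^n(T_i-\rho)Z_i$ of an unspecified
covariate $Z$ in two ways. If $\rho\ne1/2$, then $D_n(Z)/n$ may have a nonzero
limit. This is the shift problem of \citet{Liu2025}. Even if $\rho=1/2$, the
variance of $D_n(Z)$ may be larger than under simple randomization
\citep{Zhao2024}. For a continuous scalar feature $\phi$, \citet{ZhaoHu} showed
that the worst inflation factor of the rule of \citet{Ma2024} is
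$\Ex\phi^2/(\Ex|\phi|)^2$. Either defect can invalidate the usual test of the
treatment effect.

\citet{Zhang2026} removed both defects by using the allocation probability
\begin{equation}\label{eq:Z}
\ell\big(\ip{\bL_{n-1}}{\bphi(\bm X_n)}/(n-1)^\gamma\big),\qquad 0<\gamma<1,
\end{equation}
with a non-increasing function $\ell$. His Theorem 2.1 shows that
$D_n(Z)/\sqrt n$ is asymptotically normal with variance
$\rho(1-\rho)\Ex\widetilde Z^2$, where $\widetilde Z$ is the residual of $Z$
after projection on $\bphi(\bm X)$. It requires $\gamma>1/2$ and
$\Ex\|\bphi(\bm X)\|^{r_0}<\infty$ with $r_0\ge4$. For a special $\ell$, his
Theorem 2.2 replaces $\gamma>1/2$ by $(r_0+2)\gamma>4$. The imbalance $\bL_n$
has order $n^{\gamma/2}$. Thus better balance costs more moments, and bounded
imbalance is not reached.

There has been further progress since. \citet{FangMa} obtained $\bL_n=O_P(1)$
without shift for sub-exponential features with a spread-out distribution. It
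has not been shown that their procedure avoids inflation. \citet{TZa} extended
the theory of \eqref{eq:Z} to a growing number of features, again with at least
four moments. The closest result to ours is that of \citet{TZb}. They obtained
bounded imbalance, no shift and Zhang's variance when $\bphi$ consists of the
marginal indicators of discrete covariates, and they proposed more general
feature maps as a problem. Their allocation probability is affine in
$\bphi(\bm X_n)$, which makes $D_n(\widetilde Z)$ a martingale. A probability
cannot be a nonconstant affine function of, for instance, a normal covariate, so
unbounded features need another method.

In this paper we construct CAR procedures that attain Zhang's variance, with
imbalance of order $n^{\gamma/2}$, for the whole range $0\le\gamma<1$. We assume
only $\Ex\|\bphi(\bm X)\|^2<\infty$, and the procedures use no knowledge of the
covariate distribution. Moreover, the variance can be reduced to
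$\rho(1-\rho)\Ex[\Var(Z|\bm X)]$ for all square integrable $Z$ simultaneously,
while $\bL_n$ stays bounded in probability. The difference in means then attains
the efficiency bound of \citet{Hahn}. Earlier designs that reach this bound
include matched pairs \citep{Bai}, which need all covariates in advance, and the
batched design of \citet{LiSL}. We also prove lower bounds, showing that the
rate, the variance and (at $\gamma=0$) the moment condition cannot be improved.

Section 2 defines the procedures and states their properties. Section 3 treats
the test of the treatment effect, and Section 4 contains the proofs. The results
are asymptotic, and we report no simulations.

\section{A family of CAR procedures with two corrections}

\subsection{Framework}

Unit $i$ carries $\xi_i=(\bm X_i,Z_i,W_i)$, of which only
$\bm X_i\in\mathbb R^p$ is used for randomization. It receives treatment 1 if
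$T_i=1$ and treatment 2 if $T_i=0$. By a \emph{CAR procedure} we mean any rule
under which $T_n$ is a function of $\bm X_1,\ldots,\bm X_n$ and
$\omega_1,\ldots,\omega_n$, where the $\omega_i$ are i.i.d.\ random numbers
independent of the $\xi_i$. Put
$$\F_n=\sigma(\xi_i,\omega_i;\,i\le n),\qquad
\ell_n=\Prob(T_n=1|\F_{n-1},\xi_n),\qquad \rho_*=\rho\wedge(1-\rho),$$
where $0<\rho<1$.

Besides $\bphi:\mathbb R^p\to\mathbb R^q$, we use a measurable map $\bpsi$ from
$\mathbb R^p$ to a separable Hilbert space. The basic choice is $\bpsi=\bphi$.
Fix constants
$$0\le\gamma<1,\qquad \frac{2+\gamma}{3}<\beta<1,\qquad
0<\varepsilon<\rho_*,\qquad \lambda>0,\qquad L>0.$$
With the convention $\bm 0/0=\bm 0$, define
\begin{gather*}
a_n=n^{\gamma/2},\qquad \delta_n=\frac{\varepsilon}{2a_n},\qquad
\eta_n=\lambda n^{-\beta},\qquad L_n=L(1+\lfloor\log_2n\rfloor),\\
\bm u(\bm x)=\frac{\bphi(\bm x)}{\|\bphi(\bm x)\|},\qquad
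\bpsi^{(n)}(\bm x)=\bpsi(\bm x)I\{\|\bpsi(\bm x)\|\le L_n\}.
\end{gather*}
Start with $\bL_0=\bm B_0=\bm 0$. For $n=1,2,\ldots$ proceed as follows.
\begin{enumerate}
\item[(1)] From the first $n-1$ units compute
$$\bm b_n=\delta_n\frac{\bL_{n-1}}{\|\bL_{n-1}\|},\qquad
\widehat{\bm V}_n=\sum_{i=1}^{n-1}
\Big(T_i-\rho+\frac{\ip{\bm B_{n-1}}{\bm u(\bm X_i)}}{n-1}\Big)
\bpsi^{(n)}(\bm X_i),$$
and let
$v_n(\bm x)=(-\delta_n)\vee
\big(\eta_n\ip{\widehat{\bm V}_n}{\bpsi^{(n)}(\bm x)}\big)\wedge\delta_n$.
\item[(2)] Observe $\bm X_n$, and give unit $n$ treatment 1 with probability
\begin{equation}\label{eq:rule}
\ell_n=\rho-\ip{\bm b_n}{\bm u(\bm X_n)}-v_n(\bm X_n).
\end{equation}
\item[(3)] Draw $J_n$, equal to $0$ or $2$ with probability $1/2$ each,
independently of $\F_{n-1}$, $\xi_n$ and $T_n$. Put
$\bm B_n=\bm B_{n-1}+J_n\bm b_n$ and
$\bL_n=\bL_{n-1}+(T_n-\rho)\bphi(\bm X_n)$.
\end{enumerate}
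By construction,
\begin{equation}\label{eq:band}
|\ell_n-\rho|\le\varepsilon n^{-\gamma/2}\quad\text{for all }n.
\end{equation}

The first correction in \eqref{eq:rule} keeps $\bL_n$ small. Used alone, it
would add $-\ip{\sum_{i\le n}\bm b_i}{\Ex[\bm u(\bm X)Z]}$ to $D_n(Z)$. This term
has order $\sqrt n$ and can inflate the variance. The vector $\bm B_n$ records
the accumulated first corrections, and $\widehat{\bm V}_n$ estimates the
imbalance of $\bpsi$ with their effect taken out. The second correction is a
clipped linear rule of Zhang's type, applied to $\widehat{\bm V}_n$. It slowly
takes over the accumulated work of the first, and forces
$\bm B_n=o_P(\sqrt n)$. The coin $J_n$ cancels a term of the conditional
variance that would otherwise spoil the closed form at $\gamma=0$; see
\eqref{eq:cv}.

The idea of a correction that must average out when $\bphi$ is balanced appears
in \citet{FangMa} and \citet{TZb}. The new step is to remove the accumulated
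correction on the scale $\sqrt n$.

\subsection{Theoretical Properties}

We write $\bphi=\bphi(\bm X)$ and $\bphi_i=\bphi(\bm X_i)$. Let $\HH$ be the
$L_2$ closure of the set of variables $\ip{\bm y}{\bpsi(\bm X)}$, let $\Pi$ be
the orthogonal projection on $\HH$, and put $\widetilde Z=Z-\Pi Z$. Positive
constants $c,C$ may change from line to line and do not depend on $n$.

\begin{assumption}\label{A1}
The $\xi_i$ are independent copies of $\xi=(\bm X,Z,W)$.
\end{assumption}

\begin{assumption}\label{A2}
$0<\Ex\|\bphi\|^2<\infty$.
\end{assumption}

\begin{assumption}\label{A3}
The coordinates of $\bphi$ belong to $\HH$. Either (a) $\bpsi$ is finite
dimensional and $\Ex\|\bpsi(\bm X)\|^2<\infty$, or (b) $\bpsi$ is bounded.
\end{assumption}

Assumption \ref{A3} concerns the choice of $\bpsi$. In both examples below it
follows from Assumption \ref{A2}. For $r\ge1$ define
$$R_{n,r}=a_n^r+\Ex\big[\|\bphi\|^r\big((a_n\|\bphi\|)\wedge n\big)\big].$$

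\begin{theorem}\label{T1}
Let $0\le\gamma<1$. Under Assumptions \ref{A1}--\ref{A3}, the procedure
\eqref{eq:rule} has the following properties.
\begin{description}
\item[\rm(i)] For every $r\ge1$,
\begin{equation}\label{eq:mom}
\Ex\|\bL_n\|^r\le C_rR_{n,r}.
\end{equation}
In particular $\Ex\|\bL_n\|=O(n^{\gamma/2})$ and $\Ex\|\bL_n\|^2=o(n)$. If
$\Ex\|\bphi\|^{r+1}<\infty$, then $\Ex\|\bL_n\|^r=O(n^{r\gamma/2})$.
\item[\rm(ii)] We have
\begin{equation}\label{eq:shift}
\Ex|D_n(Z)|/n\to0\quad\text{whenever }\Ex|Z|<\infty.
\end{equation}
\item[\rm(iii)] Suppose $\Ex Z^2<\infty$, $\Ex W^2<\infty$ and $\Ex W=0$, and put
$\sigma_Z^2=\rho(1-\rho)\Ex\widetilde Z^2$. Then
\begin{equation}\label{eq:clt}
\frac1{\sqrt n}\Big(D_n(Z),\sum_{i=1}^nW_i\Big)\overset d\to
N(0,\sigma_Z^2)\times N(0,\Ex W^2).
\end{equation}
The matrix of second moments of the left side tends to
$\mathrm{diag}(\sigma_Z^2,\Ex W^2)$.
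\item[\rm(iv)] There is a sequence $\epsilon_n\to0$, not depending on $Z$, such
that
\begin{equation}\label{eq:unif}
\Ex[D_n(Z)^2]\le(1+\epsilon_n)\,n\rho(1-\rho)\Ex Z^2
\quad\text{for all $n$ and all $Z$.}
\end{equation}
\end{description}
\end{theorem}

\begin{example}[Linear projection]\label{E1}
Take $\bpsi=\bphi$. Then $\HH$ is the span of $\bphi$, and $\sigma_Z^2$ is
exactly the variance in Theorem 2.1 of \citet{Zhang2026}. With $\gamma=0$ we have
$\sup_n\Ex\|\bL_n\|<\infty$, no shift and no inflation. This holds for discrete,
continuous and mixed features, and so solves the problem of \citet{TZb} for
square integrable feature maps.
\end{example}

\begin{example}[Conditional expectation]\label{E2}
Take $L=1$ and let $\bpsi$ be the feature map of the Gaussian kernel, so that
$\ip{\bpsi(\bm x)}{\bpsi(\bm y)}=e^{-\|\bm x-\bm y\|^2/2}$. Kernels were used for
balancing by \citet{Kallus} and \citet{Ma2024}. Computing $\ell_n$ takes $n-1$
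evaluations of the kernel.

Suppose $f(\bm X)\in L_2$ is orthogonal to $\HH$. Then the finite signed measure
$f(\bm x)\Prob(\bm X\in d\bm x)$ has zero convolution with a Gaussian density.
Taking Fourier transforms gives $f(\bm X)=0$ a.s. Hence $\HH$ consists of all
square integrable functions of $\bm X$, and
$$\sigma_Z^2=\rho(1-\rho)\Ex[\Var(Z|\bm X)].$$
With $\gamma=0$, the specified features have bounded imbalance, and \emph{every}
square integrable function of $\bm X$ has imbalance $o_P(\sqrt n)$.
\end{example}

The next theorem gives matching lower bounds.

\begin{theorem}\label{T2}
Consider any CAR procedure under Assumption \ref{A1}.
\begin{description}
\item[\rm(i)] Suppose that Assumption \ref{A2} and \eqref{eq:band} hold, with
$0\le\gamma<1$ and $\varepsilon<\rho_*$. Then for all large $n$,
\begin{equation}\label{eq:low}
\Prob(\|\bL_n\|\ge ca_n)\ge c,
\end{equation}
and $\Ex\|\bL_n\|^r\ge c_rR_{n,r}$ for every $r\ge1$.
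\item[\rm(ii)] If $\sup_n\Ex\|\bL_n\|<\infty$, then $\Ex\|\bphi\|^2<\infty$.
\item[\rm(iii)] If \eqref{eq:shift} holds for all integrable functions of
$\bm X$, then for every square integrable $Z$,
$$\liminf_{n\to\infty}\Ex[D_n(Z)^2]/n\ge\rho(1-\rho)\Ex[\Var(Z|\bm X)].$$
\end{description}
\end{theorem}

\begin{remark}
Theorems \ref{T1} and \ref{T2} have two consequences.
\begin{description}
\item[\rm(i) Balance and variance do not conflict:] A CAR procedure with bounded
mean imbalance exists if and only if $\Ex\|\bphi\|^2<\infty$. Whenever one
exists, Example \ref{E2} provides one that has no shift and has the smallest
asymptotic variance, among procedures without shift, for every $Z$.
\item[\rm(ii) The role of $\gamma$:] The parameter $\gamma$ no longer affects the
limit law. It trades balance against the predictability of assignments, a
trade-off studied for discrete covariates by \citet{Zhang2019}. Under the
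constraint \eqref{eq:band}, the best possible order of $\Ex\|\bL_n\|^r$ is
exactly $R_{n,r}$.
\end{description}
\end{remark}

Finally we return to the rule \eqref{eq:Z}. Our method weakens its moment
conditions too. It also shows that they cannot in general be reduced to
Assumption \ref{A2}, for any $\gamma<1$.

\begin{theorem}\label{T3}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $\ell_1=\rho$, and let
$\ell_n$ be given by \eqref{eq:Z} for $n\ge2$. Here $0<\gamma<1$, and
$\ell:\mathbb R\to(0,1)$ is non-increasing with $\ell(0)=\rho$ and $\ell'(0)<0$.
Let $\HH$ be the span of $\bphi$.
\begin{description}
\item[\rm(i)] Both \eqref{eq:mom} and \eqref{eq:shift} hold.
\item[\rm(ii)] Suppose $\Ex\|\bphi\|^{r_0}<\infty$, $\gamma r_0>2$, and
$|\ell(x)-\rho-\ell'(0)x|\le C|x|^{r_0/2}$ for all $x$. Then \eqref{eq:clt} holds
for all $Z,W$ as in Theorem \ref{T1}(iii).
\item[\rm(iii)] Suppose $r_0\ge2$ and $\gamma r_0<2$. Let
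$\ell(x)=\alpha_1\vee(\rho-\lambda x)\wedge\alpha_2$, where
$0<\alpha_1<\rho<\alpha_2<1$ and $\alpha_1+\alpha_2\ne2\rho$. Then there are
$\bphi$ and $Z$ with $\Ex\|\bphi\|^{r_0}<\infty$ and $\Ex Z^2<\infty$ for which
$D_n(Z)/\sqrt n$ is not bounded in probability.
\end{description}
\end{theorem}

The condition on $\ell$ in (ii) holds for every $r_0\ge2$ if $\ell$ is linear
near $0$. It holds for $2\le r_0\le4$ if $\ell''(0)$ exists. So for the functions
in (iii) the threshold is $\gamma r_0=2$, compared with Zhang's sufficient
condition $r_0\ge4$, $(r_0+2)\gamma>4$. We do not treat the boundary case, and we
do not claim sharpness when $\alpha_1+\alpha_2=2\rho$.

\section{An application}

Let $Y_i(1),Y_i(2)$ be the potential outcomes of unit $i$, with means $\mu_t$ and
finite variances $\sigma_t^2$, $t=1,2$. Assume that the triples
$(\bm X_i,Y_i(1),Y_i(2))$ are i.i.d. We observe $Y_i=T_iY_i(1)+(1-T_i)Y_i(2)$ and
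test $H_0:\tau=0$, where $\tau=\mu_1-\mu_2$. Let $\overline Y_t$ and
$\widehat\sigma_t^2$ be the sample mean and variance under treatment $t$, and let
$\widehat\tau=\overline Y_1-\overline Y_2$. Put
$$Z=\frac{Y(1)-\mu_1}{\rho}+\frac{Y(2)-\mu_2}{1-\rho},\qquad
\sigma_\tau^2=\frac{\sigma_1^2}{\rho}+\frac{\sigma_2^2}{1-\rho}
-\rho(1-\rho)\Ex(\Pi Z)^2 .$$
To estimate $\sigma_\tau^2$, let
$\widehat\Sigma=n^{-1}\sum_{i=1}^n\bpsi(\bm X_i)\otimes\bpsi(\bm X_i)$ and
\begin{gather*}
\widehat{\bm c}=\frac1n\sum_{i=1}^n
\Big(\frac{T_i(Y_i-\overline Y_1)}{\rho^2}
+\frac{(1-T_i)(Y_i-\overline Y_2)}{(1-\rho)^2}\Big)\bpsi(\bm X_i),\\
\widehat\sigma_\tau^2=\frac{\widehat\sigma_1^2}{\rho}
+\frac{\widehat\sigma_2^2}{1-\rho}
-\rho(1-\rho)\ip{\widehat{\bm c}}{(\widehat\Sigma+n^{-1/5}I)^{-1}\widehat{\bm c}}.
\end{gather*}

\begin{theorem}\label{T4}
Under the conditions of Theorem \ref{T1},
$$\sqrt n(\widehat\tau-\tau)\overset d\to N(0,\sigma_\tau^2)
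\quad\text{and}\quad\widehat\sigma_\tau^2\overset P\to\sigma_\tau^2.$$
For the procedure of Example \ref{E2},
\begin{equation}\label{eq:Hahn}
\sigma_\tau^2=\frac{\Ex[\Var(Y(1)|\bm X)]}{\rho}
+\frac{\Ex[\Var(Y(2)|\bm X)]}{1-\rho}
+\Var\big(\Ex[Y(1)-Y(2)|\bm X]\big).
\end{equation}
\end{theorem}

Suppose $\sigma_\tau>0$. The classical two-sample test then has asymptotic size
at most its nominal level, and the test based on
$\sqrt n\,\widehat\tau/\widehat\sigma_\tau$ has asymptotically exact size. The
right side of \eqref{eq:Hahn} is the bound of \citet{Hahn} for the propensity
score $\rho$. It is attained here by the unadjusted estimator, with no smoothness
condition on the regression functions.

\section{Proofs of the results}

Write $\|\bm Y\|_s=(\Ex\|\bm Y\|^s)^{1/s}$, $\mu_\phi=\Ex\|\bphi\|$ and
$\sigma_\phi^2=\Ex\|\bphi\|^2$. For a function $f$ of $\xi$, let $Pf$ be its
integral with respect to the law of $\xi$, and let $\|f\|_P=(Pf^2)^{1/2}$. Random
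coefficients such as $\bm b_n$ are held fixed in this integral. Put
$$D_n(f)=\sum_{i=1}^n(T_i-\rho)f(\xi_i),\qquad
\chi_n(f)=\Ex[(T_n-\rho)f(\xi_n)|\F_{n-1}].$$
Let $\mathbb V$ be the smallest subspace of $\mathbb R^q$ that contains $\bphi$
a.s. Then $\bL_n,\bm b_n,\bm B_n\in\mathbb V$ a.s. We shall often use
\begin{equation}\label{eq:sq}
(T_n-\rho)^2=\rho(1-\rho)+(1-2\rho)(T_n-\rho).
\end{equation}

\subsection{Two drift lemmas}

\begin{lemma}\label{L1}
Let $\bm Y_n$ be bounded adapted random elements of a Hilbert space. Suppose that
$\|\bm Y_n-\bm Y_{n-1}\|\le d$ for a constant $d$, and that
$\Ex[\ip{\bm Y_{n-1}}{\bm Y_n-\bm Y_{n-1}}|\F_{n-1}]\le g$ for a random variable
$g\ge0$. Then for $s\ge2$,
$$\|\bm Y_n\|_s^2\le\|\bm Y_{n-1}\|_s^2+C_s(d^2+\|g\|_{s/2}).$$
\end{lemma}

\begin{proof}
Taylor's formula gives
$$\|\bm y+\bm z\|^s\le\|\bm y\|^s+s\|\bm y\|^{s-2}\ip{\bm y}{\bm z}
+c_s(\|\bm y\|^{s-2}\|\bm z\|^2+\|\bm z\|^s).$$
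Put $k=s/2$, $y=\|\bm Y_{n-1}\|_s^2$ and $x=d^2+\|g\|_{s/2}$. By H\"older's
inequality, $\Ex\|\bm Y_n\|^s\le y^k+C(y^{k-1}x+x^k)$ with $C\ge1$. This is at
most $(y+2Cx)^k$, because $(y+t)^k\ge y^k+\max(y^{k-1}t,t^k)$ for $k\ge1$.
\end{proof}

The next lemma uses a last exit decomposition, as in \citet{PR}. The loss of
exactly one moment is familiar from queueing theory \citep{KW}.

\begin{lemma}\label{L2}
Consider a CAR procedure under Assumptions \ref{A1} and \ref{A2}. Suppose that
$$\Ex[\ip{\bL_{i-1}}{\bL_i-\bL_{i-1}}|\F_{i-1}]
\le(-2c_0/a_i+\theta_i)\|\bL_{i-1}\|
\quad\text{on }\{\|\bL_{i-1}\|\ge C_0a_i\},$$
where $c_0,C_0>0$, $\theta_i\ge0$, and $\Theta=\sum_i\theta_i$ has finite moments
of all orders. Then \eqref{eq:mom} holds.
\end{lemma}

\begin{proof}
Fix $n$ and write $a=a_n$. Enlarge $C_0$ so that $\sigma_\phi^2\le2c_0C_0$. We
have
$\|\bm y+\bm z\|\le\|\bm y\|+(2\ip{\bm y}{\bm z}+\|\bm z\|^2)/(2\|\bm y\|)$.
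Hence, for $i\le n$,
$$\Ex[\|\bL_i\|\,|\F_{i-1}]-\|\bL_{i-1}\|\le-c_0/a+\theta_i
\quad\text{on }\{\|\bL_{i-1}\|\ge C_0a\}.$$
The left side is always at most $\mu_\phi$. The martingale differences
$d_i=\|\bL_i\|-\Ex[\|\bL_i\|\,|\F_{i-1}]$ satisfy
$|d_i|\le\|\bphi_i\|+\mu_\phi$ and $\Ex[d_i^2|\F_{i-1}]\le\sigma_\phi^2$. Summing
increments from the last $k\le n$ with $\|\bL_{k-1}\|<C_0a$, we get
$$\|\bL_n\|\le Ca+\Theta+S,\qquad
S=\max_{1\le k\le n}\Big(\sum_{i=k}^nd_i-\frac{c_0(n-k+1)}{a}\Big)^+.$$

Let $m$ run through the numbers $1,2,4,\ldots$ below $2n$. Let $S_m$ be the
largest absolute partial sum of the last $m\wedge n$ differences, summed forward
in time. If $m/2<n-k+1\le m$, then $\sum_{i=k}^nd_i\le2S_m$. Therefore
$$\Prob(S>t)\le\sum_m\Prob(S_m>x_m),\qquad x_m=\frac t2+\frac{c_0m}{4a}.$$
With $A=\|\bphi\|+\mu_\phi$, we have the Fuk--Nagaev inequality
\begin{equation}\label{eq:FN}
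\Prob(S_m>x)\le m\Prob(A>y)+2\big(em\sigma_\phi^2/(xy)\big)^{x/y},\qquad x,y>0.
\end{equation}
Indeed, as in \citet{Freedman}, for $h>0$,
$$\Ex\big[e^{hd_iI\{d_i\le y\}}\big|\F_{i-1}\big]
\le\exp\{\sigma_\phi^2(e^{hy}-1)/y^2\}.$$
Choose $e^{hy}=1+xy/(m\sigma_\phi^2)$ and apply the maximal inequality for
nonnegative supermartingales. Doing the same for $-d_i$ gives \eqref{eq:FN}.

Use \eqref{eq:FN} with $x=x_m$ and $y=x_m/(r+1)$. The event $A>y$ forces both
$A>ct$ and $m<CaA$. So the first terms add up to at most
$C\Ex[((aA)\wedge n)I\{A>ct\}]$. The second terms add up to at most
$$C\sum_{m\le at}(m/t^2)^{r+1}+C\sum_{m>at}(a^2/m)^{r+1}\le C(a/t)^{r+1}.$$
Integrating against $rt^{r-1}dt$ over $t>a$ gives
$\Ex S^r\le Ca^r+C\Ex[A^r((aA)\wedge n)]$. Since
$A\le2(\|\bphi\|\vee\mu_\phi)$ and $a\le a^r$, this is at most $CR_{n,r}$.
\end{proof}

\subsection{The properties of the CAR procedures}

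In this subsection the rule is \eqref{eq:rule}. Thus $\delta_n\le1/4$,
$\|\bm B_n\|\le n$, and
\begin{equation}\label{eq:chi}
\chi_n(f)=-P[\ip{\bm b_n}{\bm u}f]-P[v_nf].
\end{equation}
For real or Hilbert-valued $f$, define
\begin{align*}
U_n(f)&=D_n(f)+P[\ip{\bm B_n}{\bm u}f],\\
\Delta_n(f)&=(T_n-\rho)f(\xi_n)-\chi_n(f)+(J_n-1)P[\ip{\bm b_n}{\bm u}f].
\end{align*}
The $\Delta_n(f)$ are martingale differences, linear in $f$, and
\begin{equation}\label{eq:U}
U_n(f)=U_{n-1}(f)-P[v_nf]+\Delta_n(f).
\end{equation}
So the first correction does not enter the drift of $U_n$. For real $f$,
\begin{equation}\label{eq:cv}
\Ex[\Delta_n(f)^2|\F_{n-1}]=\Ex[(T_n-\rho)^2f(\xi_n)^2|\F_{n-1}]
-\chi_n(f)^2+\big(P[\ip{\bm b_n}{\bm u}f]\big)^2.
\end{equation}
This is at most $((1-\rho_*)^2+\rho_*^2)\|f\|_P^2$. Hence
\begin{equation}\label{eq:L2}
\|\Delta_n(f)\|_2\le\|f\|_P.
\end{equation}

Put
$$\bm V_n=U_{n-1}(\bpsi^{(n)}),\qquad \bm e_n=\widehat{\bm V}_n-\bm V_n,\qquad
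w_n=\eta_nL_n(\|\bm V_n\|+\|\bm e_n\|).$$
Then $|v_n(\bm x)|\le w_n$ for all $\bm x$. By the Cauchy--Schwarz inequality,
$\|\bm e_n\|\le\|\bm B_{n-1}\|\zeta_n$, where $\zeta_1=0$ and
$$\zeta_n^2=\sum_{j=1}^q\Big\|\frac1{n-1}\sum_{i=1}^{n-1}
u_j(\bm X_i)\bpsi^{(n)}(\bm X_i)-P[u_j\bpsi^{(n)}]\Big\|^2 .$$
Lemma \ref{L1} with $g=0$ gives, for every $s\ge2$,
\begin{equation}\label{eq:zeta}
\|\zeta_n\|_s\le C_sL_nn^{-1/2},\qquad\text{and so}\qquad
\|\bm e_n\|_s\le C_sL_nn^{1/2}.
\end{equation}
We first show that the second correction is much weaker than the first.

\begin{lemma}\label{L3}
For all $s\ge2$ and $c>0$,
$$\|w_n\|_s\le C_sL_n^2n^{1-3\beta/2}\to0\qquad\text{and}\qquad
\sum_n\|w_nI\{w_n>c\delta_n\}\|_s<\infty.$$
\end{lemma}

\begin{proof}
On the block $2^m\le n<2^{m+1}$, the map $\bpsi^{(n)}$ is a fixed function
$\bm h_m$. For such $n$ we have $U_{n-1}(\bm h_m)=\bm V_n$ and
$\|U_n(\bm h_m)-U_{n-1}(\bm h_m)\|\le2L_n$. Clipping multiplies a number by a
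factor in $[0,1]$, and $-x(x+y)\le y^2$ for real $x,y$. Take
$x=\ip{\bm V_n}{\bm h_m}$ and $y=\ip{\bm e_n}{\bm h_m}$. Then \eqref{eq:U} gives
$$\Ex[\ip{\bm V_n}{U_n(\bm h_m)-U_{n-1}(\bm h_m)}|\F_{n-1}]
=-P[\ip{\bm V_n}{\bm h_m}v_n]\le\eta_n\|\bm e_n\|^2P\|\bpsi\|^2.$$
By \eqref{eq:zeta}, the right side has $L_{s/2}$ norm at most
$C_sL_n^2n^{1-\beta}$. Lemma \ref{L1} now yields
$$y_m:=\max_{2^m-1\le n<2^{m+1}}\|U_n(\bm h_m)\|_s
\le\|U_{2^m-1}(\bm h_m)\|_s+C_s(m+1)2^{m(1-\beta/2)}.$$

Let $m\ge1$. For $i<2^m$, the function $v_i$ vanishes wherever
$\bm h_m\ne\bm h_{m-1}$. By \eqref{eq:U}, the sequence
$U_i(\bm h_m-\bm h_{m-1})$, $i<2^m$, is therefore a martingale. Its increments
are bounded by $2L(m+1)$, so Lemma \ref{L1} gives
$\|U_{2^m-1}(\bm h_m-\bm h_{m-1})\|_s\le C_s(m+1)2^{m/2}$. It follows that
$y_m\le y_{m-1}+C_s(m+1)2^{m(1-\beta/2)}$. Summing over blocks gives
$\|\bm V_n\|_s\le C_sL_nn^{1-\beta/2}$. With \eqref{eq:zeta}, this proves the
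first claim.

Since $1-3\beta/2<-\gamma/2$, there is $\alpha>0$ such that
$\|w_n/\delta_n\|_s\le C_sn^{-\alpha}$ for all $s$. The second claim follows from
$w_nI\{w_n>c\delta_n\}\le c^{1-k}(w_n/\delta_n)^k$ with a large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
A positive definite quadratic form on $\mathbb V$ is bounded below on the unit
sphere. So there is $\kappa>0$ with
\begin{equation}\label{eq:kappa}
P[\ip{\bm y}{\bm u}\ip{\bm y}{\bphi}]\ge\kappa\|\bm y\|^2,\qquad
\bm y\in\mathbb V.
\end{equation}
By \eqref{eq:chi},
$$\Ex[\ip{\bL_{i-1}}{\bL_i-\bL_{i-1}}|\F_{i-1}]
\le(-\kappa\delta_i+\mu_\phi w_i)\|\bL_{i-1}\|.$$
By Lemma \ref{L3}, we may apply Lemma \ref{L2} with $c_0=\kappa\varepsilon/8$ and
$\theta_i=\mu_\phi w_iI\{\mu_\phi w_i>\kappa\delta_i/2\}$. This proves
\eqref{eq:mom}. Finally, $R_{n,r}\le a_n^r+a_n\Ex\|\bphi\|^{r+1}$, and
$R_{n,2}/n\to0$ by dominated convergence.
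\end{proof}

Next we solve the recursion \eqref{eq:U}. Define operators on $L_2(P)$ by
$$Kf=\ip{\bpsi}{P[\bpsi f]},\qquad K_nf=\ip{\bpsi^{(n)}}{P[\bpsi^{(n)}f]}.$$
They are self-adjoint and nonnegative, with trace at most $P\|\bpsi\|^2$. Also
$\|K_n-K\|\to0$, since $P\|\bpsi-\bpsi^{(n)}\|^2\to0$. Fix $n_0$ such that
$\eta_nP\|\bpsi\|^2\le1$ for $n>n_0$. Then $G_n=I-\eta_nK_n$ is a contraction for
$n>n_0$. Put
$$f_{i,n}=G_{i+1}\cdots G_nf\quad(n_0\le i\le n),\qquad
N_n(f)=\sum_{i=n_0+1}^n\Delta_i(f_{i,n}),$$
with $f_{n,n}=f$. The functions $f_{i,n}$ are nonrandom. Hence the terms of
$N_n(f)$ are orthogonal, and $\|N_n(f)\|_2\le\sqrt n\|f\|_P$ by \eqref{eq:L2}.

\begin{lemma}\label{L4}
There are numbers $Q_n=o(\sqrt n)$, depending only on the procedure and the law
of $\bm X$, such that $\|U_n(f)-N_n(f)\|_2\le Q_n\|f\|_P$ for all $f\in L_2(P)$.
\end{lemma}

\begin{proof}
The function $z_n=\eta_n\ip{\bm V_n}{\bpsi^{(n)}}-v_n$ is bounded in absolute
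value by
$$\bar z_n=\eta_nL_n\|\bm e_n\|+w_nI\{w_n>\delta_n\}.$$
Since $P[\ip{\bm V_n}{\bpsi^{(n)}}f]=U_{n-1}(K_nf)$, equation \eqref{eq:U} reads
$$U_n(f)=U_{n-1}(G_nf)+\Delta_n(f)+P[z_nf].$$
By iteration, for $n\ge n_0$,
$$U_n(f)=U_{n_0}(f_{n_0,n})+N_n(f)+\sum_{i=n_0+1}^nP[z_if_{i,n}].$$
Trivially $\|U_k(f)\|_2\le2k\|f\|_P$. So the asserted inequality holds for all
$n$ with $Q_n=2n_0+\sum_{i\le n}\|\bar z_i\|_2$.

It remains to bound $Q_n$. By \eqref{eq:kappa},
\begin{equation}\label{eq:B}
\kappa\|\bm B_n\|\le\|P[\ip{\bm B_n}{\bm u}\bphi]\|=\|U_n(\bphi)-\bL_n\|.
\end{equation}
Apply the inequality just proved to the coordinates of $\bphi$, and use Theorem
\ref{T1}(i). This gives $\|\bm B_n\|_2\le C(\sqrt n+Q_n)$. Next,
$$\|\bm e_i\|_2\le i^{-1/3}\|\bm B_{i-1}\|_2
+i\,\|\zeta_iI\{\zeta_i>i^{-1/3}\}\|_2 .$$
By \eqref{eq:zeta}, the last term decays faster than any power of $i$. Together
with Lemma \ref{L3}, we obtain
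$$Q_n\le C+C\sum_{i=1}^nL_i\,i^{-\beta-1/3}\big(\sqrt i+Q_{i-1}\big).$$
Since $\beta>2/3$, the series $\sum_iL_ii^{-\beta-1/3}$ converges. The discrete
Gronwall inequality gives
$$Q_n\le C+C\sum_{i=1}^nL_ii^{1/6-\beta}=O(L_nn^{7/6-\beta})=o(\sqrt n).$$
\end{proof}

\begin{lemma}\label{L5}
For $f\in L_2(P)$ and $\widetilde f=f-\Pi f$, we have
$n^{-1}\sum_{i=n_0+1}^n\|f_{i,n}-\widetilde f\|_P^2\to0$.
\end{lemma}

\begin{proof}
It suffices to show, for each $h\in(0,1/2)$, that $f_{i,n}\to\widetilde f$
uniformly in $hn\le i\le(1-h)n$. The maps $f\mapsto f_{i,n}$ are linear
contractions, and $K$ is compact with null space $\HH^\perp$. So we need only
consider eigenfunctions with positive eigenvalue and functions in $\HH^\perp$.

Suppose $Kf=\nu f$ with $\nu>0$. Then $G_nf=(1-\eta_n\nu)f+\eta_n(K-K_n)f$, so
$$\|f_{i,n}\|_P\le(1-\eta_n\nu)\|f_{i,n-1}\|_P+\eta_n\|K-K_n\|\,\|f\|_P.$$
By induction on $n$,
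$$\|f_{i,n}\|_P\le\Big(\exp\Big\{-\nu\sum_{j=i+1}^n\eta_j\Big\}
+\nu^{-1}\sup_{j>i}\|K-K_j\|\Big)\|f\|_P.$$
This tends to zero uniformly in the stated range, because $\beta<1$.

Suppose $f\perp\HH$. In case (b) of Assumption \ref{A3}, $K_jf=Kf=0$ for large
$j$, so $f_{i,n}=f$. In case (a), let $\Pi_j$ be the projection on the span of
the coordinates of $\bpsi^{(j)}$. Restricting to the smallest subspace that
contains $\bpsi(\bm X)$ a.s., we may assume that the Gram matrix of $\bpsi$ is
nonsingular. The Gram matrices of $\bpsi^{(j)}$ converge to it, and
$P[\bpsi^{(j)}f]\to\bm 0$. Thus $\|\Pi_jf\|_P\to0$.

A product $G$ of operators $G_j$ from a single dyadic block is a contraction that
fixes $f-\Pi_jf$. Hence $\|Gf-f\|_P\le2\|\Pi_jf\|_P$. For contractions $G,G'$ we
have $\|GG'f-f\|_P\le\|Gf-f\|_P+\|G'f-f\|_P$. At most $2+\log_2(1/h)$ blocks meet
$(hn,n]$. Therefore, for $i\ge hn$,
$$\|f_{i,n}-f\|_P\le2\big(2+\log_2(1/h)\big)\sup_{j>hn}\|\Pi_jf\|_P\to0.$$
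\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)--(iv)]
By Lemmas \ref{L4} and \ref{L5} and \eqref{eq:L2},
$$\Big\|U_n(f)-\sum_{i=1}^n\Delta_i(\widetilde f)\Big\|_2=o(\sqrt n).$$
The coordinates of $\bphi$ lie in $\HH$, so $\|U_n(\bphi)\|_2=o(\sqrt n)$. By
\eqref{eq:B} and part (i),
\begin{equation}\label{eq:Bsmall}
\|\bm B_n\|_2=o(\sqrt n).
\end{equation}
Since $|D_n(f)-U_n(f)|\le\|\bm B_n\|\,\|f\|_P$, it follows that
\begin{equation}\label{eq:approx}
\Big\|D_n(f)-\sum_{i=1}^n\Delta_i(\widetilde f)\Big\|_2=o(\sqrt n),
\qquad f\in L_2(P).
\end{equation}

(ii) By \eqref{eq:approx} and \eqref{eq:L2},
$\|D_n(ZI\{|Z|\le M\})\|_2=O(\sqrt n)$ for each $M$. Hence
$\limsup_n\Ex|D_n(Z)|/n\le\Ex[|Z|I\{|Z|>M\}]$. Let $M\to\infty$.

(iii) The difference $\bm B_n-\sum_{i\le n}\bm b_i$ is a martingale with bounded
increments, so $\|\sum_{i\le n}\bm b_i\|_2=O(\sqrt n)$. By \eqref{eq:chi} and
Lemma \ref{L3}, for every integrable $g$,
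\begin{equation}\label{eq:avg}
\Ex\Big|\sum_{i=1}^n\chi_i(g)\Big|
\le P|g|\,\Big(\Ex\Big\|\sum_{i=1}^n\bm b_i\Big\|+\sum_{i=1}^n\Ex w_i\Big)=o(n).
\end{equation}
By \eqref{eq:chi}, the sum of the last two terms in \eqref{eq:cv} is at most
$3\delta_nw_n\|f\|_P^2$ in absolute value. So \eqref{eq:sq} gives
\begin{equation}\label{eq:cv2}
\big|\Ex[\Delta_i(f)^2|\F_{i-1}]-\rho(1-\rho)\|f\|_P^2-(1-2\rho)\chi_i(f^2)\big|
\le w_i\|f\|_P^2.
\end{equation}
Since $\Ex W=0$, we also have
$\Ex[\Delta_i(\widetilde Z)W_i|\F_{i-1}]=\chi_i(\widetilde ZW)$. By
\eqref{eq:avg} and \eqref{eq:cv2}, the average of the conditional covariance
matrices of the martingale differences $(\Delta_i(\widetilde Z),W_i)$ tends in
$L_1$ to $\mathrm{diag}(\sigma_Z^2,\Ex W^2)$. The Lindeberg condition holds,
because $|\Delta_i(\widetilde Z)|\le|\widetilde Z_i|+\|\widetilde Z\|_P$ and the
$\xi_i$ are identically distributed. The martingale central limit theorem
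\citep[Corollary 3.1]{HH} and \eqref{eq:approx} give \eqref{eq:clt}. The second
moments converge because \eqref{eq:approx} holds in $L_2$.

(iv) Let $\|f\|_P\le1$. All bounds in this paragraph are uniform in $f$ and in
the conditional law of $(Z,W)$ given $\bm X$. By Lemma \ref{L4} and
\eqref{eq:Bsmall}, $\|D_n(f)-N_n(f)\|_2=o(\sqrt n)$. By \eqref{eq:cv2} and
\eqref{eq:chi},
$$\Ex[N_n(f)^2]\le n\rho(1-\rho)+2\sum_{i=1}^n\Ex w_i
+\Big|\sum_{i=n_0+1}^n\ip{\Ex\bm b_i}{P[\bm uf_{i,n}^2]}\Big|.$$
The partial sums of the $\Ex\bm b_i$ are $O(\sqrt n)$. Also
$\|P[\bm uf_{i,n}^2]\|\le1$ and
$$\|P[\bm uf_{i,n}^2]-P[\bm uf_{i-1,n}^2]\|
\le2\|f_{i,n}-f_{i-1,n}\|_P\le C\eta_i.$$
Summation by parts bounds the last term by $Cn^{3/2-\beta}=o(n)$. This proves
\eqref{eq:unif}.
\end{proof}

\subsection{The lower bounds and Zhang's procedure}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We prove \eqref{eq:low} using only the following consequence of
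\eqref{eq:band}: for some $p_0>0$,
\begin{equation}\label{eq:weak}
p_0\le\ell_i\le1-p_0,\qquad\Ex[|\ell_i-\rho|\,\|\bphi_i\|]\le C/a_i.
\end{equation}
Given $\F_{k-1}$ and $\xi_k$, the two possible values of $\bL_k$ differ by
$\bphi_k$. Hence
\begin{equation}\label{eq:jump}
\Prob(\|\bL_k\|\ge\|\bphi_k\|/2\,|\F_{k-1},\xi_k)\ge p_0.
\end{equation}
This gives \eqref{eq:low} when $\gamma=0$.

Let $\gamma>0$, and let $g$ be a coordinate of $\bphi$ with $Pg^2>0$. For a small
$h>0$ put $m=\lfloor ha_n^2\rfloor$, so that $m\to\infty$ and $m/n\to0$. Define
$$N=\sum_{i=n-m+1}^n(T_i-\ell_i)g(\xi_i),\qquad Y=D_{n-m}(g)+N.$$
Write $\Ex'$ for expectation given $\F_{n-m}$. A martingale with terminal value
$N$ and sum of squared differences $[N]$ satisfies
$x\Prob([N]^{1/2}>x)\le3\Ex|N|$ \citep[Theorem 3.1]{Burkholder}. We apply this
conditionally. Here $[N]\ge p_0^2\sum_ig(\xi_i)^2$, so the law of large numbers
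gives $\Ex'|N|\ge c_1\sqrt m$ for large $n$. Also $\Ex'|Y|\ge|D_{n-m}(g)|$, and
hence $\Ex'|Y|\ge\Ex'|N|/2$. It follows that
$$\Ex'Y^2\le D_{n-m}(g)^2+mPg^2\le C_1(\Ex'|Y|)^2.$$
The Paley--Zygmund inequality gives $\Prob(|Y|\ge c_1\sqrt m/4)\ge1/(4C_1)$. On
the other hand, $\Ex|D_n(g)-Y|\le Cm/a_n\le C\sqrt{hm}$ by \eqref{eq:weak}. The
constants $c_1,C_1,C$ do not depend on $h$. For small $h$, Markov's inequality
yields \eqref{eq:low}.

Now assume \eqref{eq:band}. Let $t\ge a=a_n$ and
$m=\lceil(hat)\wedge(n/2)\rceil$, with a new small $h\in(0,1)$. For
$n-m<k\le n$, let $E_k$ be the event
$$\|\bphi_k\|>t,\quad\|\bL_k\|\ge t/2,\quad\|\bL_n-\bL_k\|\le t/4,\quad
\|\bphi_i\|\le t\ \text{ for }k<i\le n.$$
These events are disjoint. Since $n-k\le(hat)\wedge(n/2)$,
$$\Ex[\|\bL_n-\bL_k\|\,|\F_k]\le\sigma_\phi\sqrt{hat}+Cht\le C\sqrt h\,t,
\qquad(n-k)\Prob(\|\bphi\|>t)\le h\sigma_\phi^2.$$
So for small $h$, the last two conditions in $E_k$ hold together with conditional
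probability at least $1/2$ given $\F_k$. By \eqref{eq:jump},
$$\Prob(\|\bL_n\|\ge t/4)\ge\sum_k\Prob(E_k)
\ge c\,((at)\wedge n)\,\Prob(\|\bphi\|>t),\qquad t\ge a.$$
Finally,
$$R_{n,r}\le a^r+(r+1)\int_0^\infty t^{r-1}((at)\wedge n)\Prob(\|\bphi\|>t)\,dt.$$
The integral over $[0,a]$ is at most $a^r\sigma_\phi^2$, and the rest is at most
$C\Ex\|\bL_n\|^r$. Since $a^r\le C\Ex\|\bL_n\|^r$ by \eqref{eq:low}, part (i)
follows.

(ii) Since $\|\bL_1\|\ge\rho_*\|\bphi_1\|$, we have $\mu_\phi<\infty$. We may
assume $\mu_\phi>0$. Let $t\ge8\sup_n\Ex\|\bL_n\|/\rho_*$,
$m=\lfloor\rho_*t/(8\mu_\phi)\rfloor$ and $n\ge m$. For $n-m<k\le n$, consider
the three independent events
$$\|\bL_{n-m}\|\le\frac{\rho_*t}{4},\qquad
\sum_{n-m<i\le n,\ i\ne k}\|\bphi_i\|\le\frac{\rho_*t}{4},\qquad
\|\bphi_k\|>t.$$
Each of the first two has probability at least $1/2$. The intersections of the
three events are disjoint for different $k$, and each implies
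$\|\bL_n\|\ge\rho_*t/2$. Hence
$$\liminf_n\Prob(\|\bL_n\|\ge\rho_*t/2)\ge m\,\Prob(\|\bphi\|>t)/4.$$
By Fatou's lemma the left side is integrable in $t$. So
$\int_0^\infty t\,\Prob(\|\bphi\|>t)\,dt<\infty$.

(iii) Put $g=\Var(Z|\bm X)$. Given all the $\bm X_i$ and $\omega_i$, the $T_i$
are fixed and the $Z_i$ are independent with variances $g(\bm X_i)$. By
\eqref{eq:sq},
$$\Ex[D_n(Z)^2]\ge\sum_{i=1}^n\Ex[(T_i-\rho)^2g(\bm X_i)]
=n\rho(1-\rho)Pg+(1-2\rho)\Ex D_n(g).$$
The last term is $o(n)$ by \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (i) and (ii) we combine the drift estimate and the expansion of
\citet{Zhang2026} with Lemma \ref{L2}.

(i) The assumptions on $\ell$ give $x(\rho-\ell(x))\ge c(x^2\wedge|x|)$ and
$|\ell(x)-\rho|\le C|x|$. By compactness of the unit sphere of $\mathbb V$,
$$P\big[\ip{\bm y}{\bphi}^2\wedge|\ip{\bm y}{\bphi}|\big]
\ge c(\|\bm y\|^2\wedge\|\bm y\|),\qquad\bm y\in\mathbb V.$$
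Hence
$$\Ex[\ip{\bL_{i-1}}{\bL_i-\bL_{i-1}}|\F_{i-1}]
\le-c\|\bL_{i-1}\|\big(1\wedge(\|\bL_{i-1}\|/a_i^2)\big).$$
Lemma \ref{L2} applies with $C_0=1$ and $\theta_i=0$, and gives \eqref{eq:mom}.
It follows that
\begin{equation}\label{eq:ell}
\Ex[|\ell_i-\rho|(1+\|\bphi_i\|)]\le Ca_i^{-2}\Ex\|\bL_{i-1}\|\le C/a_i.
\end{equation}
By truncation, $\Ex|\chi_i(g)|\to0$ for every integrable $g$. For bounded $Z$,
the martingale $D_n(Z)-\sum_{i\le n}\chi_i(Z)$ is $O(\sqrt n)$ in $L_2$, so
\eqref{eq:shift} holds. Truncation extends it to integrable $Z$.

(ii) Since $P[\bphi\widetilde Z]=\bm 0$, the linear term of $\ell$ does not
contribute to $\chi_{i+1}(\widetilde Z)$. Thus
$$|\chi_{i+1}(\widetilde Z)|\le C(\|\bL_i\|/i^\gamma)^{r_0/2}
P\big[\|\bphi\|^{r_0/2}|\widetilde Z|\big].$$
The last factor is finite. As $r_0/2+1\le r_0$, \eqref{eq:mom} gives
$\Ex|\chi_{i+1}(\widetilde Z)|\le Ci^{-\gamma r_0/4}$. Since $\gamma r_0>2$, the
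sum of these bounds over $i\le n$ is $o(\sqrt n)$. Also $D_n(\Pi Z)=O_P(a_n)$. So
$D_n(Z)$ is within $o_P(\sqrt n)$ of the martingale with differences
$(T_i-\rho)\widetilde Z_i-\chi_i(\widetilde Z)$. Their conditional variances are
$$\sigma_Z^2+(1-2\rho)\chi_i(\widetilde Z^2)-\chi_i(\widetilde Z)^2,$$
and their conditional covariances with $W_i$ are $\chi_i(\widetilde ZW)$. These
tend in $L_1$ to $\sigma_Z^2$ and $0$. The martingale central limit theorem
applies as in Theorem \ref{T1}(iii).

(iii) Choose $\nu\in(r_0,2/\gamma)$, and then $\alpha\in(0,\nu/2)$ with
$\gamma(\nu-\alpha)<1$. Let $\phi=X$ be real and symmetric, with
$\Prob(|X|>t)=t^{-\nu}$ for $t\ge1$, and let $Z=|X|^\alpha$. The function
$\ell_e(x)=(\ell(x)+\ell(-x))/2-\rho$ does not change sign, and it equals a
nonzero constant for large $|x|$. By symmetry,
$$\chi_{i+1}(Z)=P\big[\ell_e(\Lambda_iX/i^\gamma)|X|^\alpha\big].$$
So all the $\chi_i(Z)$ have the same sign, and on $\{|\Lambda_i|\ge ca_i\}$,
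$$|\chi_{i+1}(Z)|\ge c'P\big[|X|^\alpha I\{|X|>Ca_i\}\big]
\ge c''a_i^{\alpha-\nu}.$$
By \eqref{eq:ell}, condition \eqref{eq:weak} holds, and hence so does
\eqref{eq:low}. For large $n$, the proportion of indices $i<n$ with
$|\Lambda_i|\ge ca_i$ therefore has mean at least $c/2$. So it exceeds $c/4$ with
probability at least $c/4$. On that event,
$$\Big|\sum_{i=1}^n\chi_i(Z)\Big|\ge c'''n^{1-\gamma(\nu-\alpha)/2},$$
and the exponent is larger than $1/2$. The claim follows, since
$D_n(Z)-\sum_{i\le n}\chi_i(Z)=O_P(\sqrt n)$.
\end{proof}

\subsection{The properties of the tests}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $Y^\circ(t)=Y(t)-\mu_t$ and $W=Y^\circ(1)-Y^\circ(2)$. We have
$$\overline Y_1-\mu_1=\frac{\rho\sum_iY_i^\circ(1)+D_n(Y^\circ(1))}{n\rho+D_n(1)},
\qquad
\overline Y_2-\mu_2=\frac{(1-\rho)\sum_iY_i^\circ(2)-D_n(Y^\circ(2))}
{n(1-\rho)-D_n(1)}.$$
The numerators and $D_n(1)$ are $O_P(\sqrt n)$. Hence
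$$\sqrt n(\widehat\tau-\tau)=n^{-1/2}\Big(D_n(Z)+\sum_{i=1}^nW_i\Big)+o_P(1).$$
By \eqref{eq:clt}, the limit law is centered normal with variance
$\rho(1-\rho)\Ex\widetilde Z^2+\Ex W^2$. Now use the identity
$$\rho(1-\rho)\Big(\frac x\rho+\frac y{1-\rho}\Big)^2+(x-y)^2
=\frac{x^2}{\rho}+\frac{y^2}{1-\rho}.$$
Applied to $Y^\circ(1),Y^\circ(2)$, it shows that this variance is
$\sigma_\tau^2$. Applied to their conditional means given $\bm X$, it gives
\eqref{eq:Hahn}.

Let $\bm c=P[\bpsi Z]$ and $\Sigma=P[\bpsi\otimes\bpsi]$. By \eqref{eq:shift},
$\widehat\sigma_t^2\overset P\to\sigma_t^2$. In case (a) of Assumption \ref{A3},
we may take $\Sigma$ nonsingular, as in Lemma \ref{L5}. Then
$\widehat{\bm c}\overset P\to\bm c$ by \eqref{eq:shift},
$\widehat\Sigma\overset P\to\Sigma$, and
$\ip{\bm c}{\Sigma^{-1}\bm c}=\Ex(\Pi Z)^2$. This proves consistency.

In case (b), apply \eqref{eq:unif} to the coordinates of $\bpsi$ and of
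$Y^\circ(t)\bpsi$, and sum over coordinates. This gives
$\|\widehat{\bm c}-\bm c\|=O_P(n^{-1/2})$. Also
$\|\widehat\Sigma-\Sigma\|=O_P(n^{-1/2})$ in Hilbert--Schmidt norm. With
$h=n^{-1/5}$, the resolvent identity gives
$$\ip{\widehat{\bm c}}{(\widehat\Sigma+hI)^{-1}\widehat{\bm c}}
-\ip{\bm c}{(\Sigma+hI)^{-1}\bm c}=O_P(h^{-2}n^{-1/2})=o_P(1).$$
For the operator $Af=P[\bpsi f]$ we have $\bm c=AZ$, $\Sigma=AA^*$ and $K=A^*A$.
By the spectral theorem,
$$\ip{\bm c}{(\Sigma+hI)^{-1}\bm c}=P\big[Z\cdot K(K+hI)^{-1}Z\big]
\to\Ex(\Pi Z)^2.$$
Hence $\widehat\sigma_\tau^2\overset P\to\sigma_\tau^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai et~al.(2022)]{Bai}
Bai, Y., Romano, J.~P. and Shaikh, A.~M. (2022). Inference in experiments with
matched pairs. {\it J. Amer. Statist. Assoc.} 117, 1726--1737.

\bibitem[Burkholder(1973)]{Burkholder}
Burkholder, D.~L. (1973). Distribution function inequalities for martingales.
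{\it Ann. Probab.} 1, 19--42.

\bibitem[Fang and Ma(2026)]{FangMa}
Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate
adaptive randomization: achieving balance while eliminating the shift.
arXiv:2602.22648.

\bibitem[Freedman(1975)]{Freedman}
Freedman, D.~A. (1975). On tail probabilities for martingales.
{\it Ann. Probab.} 3, 100--118.

\bibitem[Hahn(1998)]{Hahn}
Hahn, J. (1998). On the role of the propensity score in efficient semiparametric
estimation of average treatment effects. {\it Econometrica} 66, 315--331.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C.~C. (1980). {\it Martingale Limit Theory and Its
Application}. Academic Press.

\bibitem[Kallus(2018)]{Kallus}
Kallus, N. (2018). Optimal a priori balance in the design of controlled
experiments. {\it J. R. Stat. Soc. B} 80, 85--112.

\bibitem[Kiefer and Wolfowitz(1956)]{KW}
Kiefer, J. and Wolfowitz, J. (1956). On the characteristics of the general
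queueing process, with applications to random walk.
{\it Ann. Math. Statist.} 27, 147--161.

\bibitem[Li and Simchi-Levi(2026)]{LiSL}
Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential
experiments: characterization and design via average propensity.
arXiv:2606.31190.

\bibitem[Liu et~al.(2025)]{Liu2025}
Liu, X., Hu, F. and Ma, W. (2025). The properties of covariate-adaptive
randomization procedures with possibly unequal allocation ratio.
{\it Ann. Appl. Stat.} 19, 907--925.

\bibitem[Ma et~al.(2024)]{Ma2024}
Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of
covariate adaptive randomization procedures and their properties.
{\it J. Amer. Statist. Assoc.} 119, 151--162.

\bibitem[Pemantle and Rosenthal(1999)]{PR}
Pemantle, R. and Rosenthal, J.~S. (1999). Moment conditions for a sequence with
negative drift to be uniformly bounded in $L^r$.
{\it Stochastic Process. Appl.} 82, 143--155.

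\bibitem[Pocock and Simon(1975)]{PS}
Pocock, S.~J. and Simon, R. (1975). Sequential treatment assignment with
balancing for prognostic factors in the controlled clinical trial.
{\it Biometrics} 31, 103--115.

\bibitem[Tao and Zhang(2026a)]{TZa}
Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive
randomization with a diverging number of covariates. arXiv:2608.13442.

\bibitem[Tao and Zhang(2026b)]{TZb}
Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: eliminating
shift and variance inflation while maintaining marginal balance.
arXiv:2611.08378.

\bibitem[Zhang(2019)]{Zhang2019}
Zhang, L.-X. (2019). Efficient covariate-adaptive randomization with smallest
selection bias in clinical trials. arXiv:1912.03636; to appear in
{\it Statist. Sinica}.

\bibitem[Zhang(2026)]{Zhang2026}
Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without
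inflated variances. arXiv:2602.10760.

\bibitem[Zhao and Hu(2026)]{ZhaoHu}
Zhao, Z. and Hu, F. (2026). Discretization in covariate-adaptive randomization:
gains and losses. arXiv:2609.11012.

\bibitem[Zhao et~al.(2024)]{Zhao2024}
Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances
estimation for stratum imbalances under minimization method for
covariate-adaptive randomization. {\it Scand. J. Stat.} 51, 861--890.

\end{thebibliography}

\end{document}
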